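\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\centerline{\Large \bf What Is the Exact Form of the Tails}

\medskip

\centerline{\Large \bf of Percolation Thresholds ?}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Abstract: The tails of the distribution of percolation thresholds on a finite
lattice have been compared with Gaussians and with stretched exponentials. We
prove asymptotic formulas for them, prefactors included, which hold uniformly
up to $p_c$. For site percolation on an $L\times L$ square torus, the wrapping
probability is $\sqrt{L/2\pi\sigma^2}\,e^{-L/\xi}$ to leading order in $\xi/L$.
Here $\sigma^2$ is fixed by the dependence of the correlation length $\xi$ on
the direction, so no free amplitude is left. We also obtain all higher orders,
the upper tail, and both tails of the spanning probability. On the triangular
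lattice the scaling tail is a Bessel function, to all orders.

\bigskip\bigskip

In reference \cite{ONS}, the sites of an $L\times L$ square lattice with
periodic boundaries are occupied at random until two parallel lines, $L/2$
apart, are joined by a cluster. The distribution function of this threshold is
the {\bf spanning} probability $S_L(p)$. Newman and Ziff \cite{NZ} had used the
{\bf wrapping} probability $W_L(p)$, that some cluster winds horizontally
around the torus. Two candidates for the lower tails were tested,
\begin{equation}\label{old}
{\rm const}\times\exp[-C_L(p_c-p)^2]\qquad{\rm and}\qquad
\exp[-C_L(p_c-p)^\nu],
\end{equation}
with $\nu=4/3$. The second was expected to hold on a torus without any
prefactor. The data of \cite{ONS} did not decide between them, and said even
less about the upper tail.

Berlyand and Wehr \cite{BW} related the decay of the tail to the exponent $\nu$.
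On the triangular lattice, Pete \cite{Pete} proved that the crossing probability
of a square, as a function of the scaling variable $\lambda$, lies between
$\exp(-C\lambda^{4/3})$ and $\exp(-c\lambda^{4/3})$. Prefactors belong to
Ornstein--Zernike theory. It gives connection probabilities in the plane at
fixed $p$, with undetermined amplitudes \cite{CI}. D'Alimonte and Manolescu
\cite{DM} made it uniform near $p_c$ for bond models, up to multiplicative
constants. From integrable field theory, Delfino and Viti \cite{DV} predicted
that a rectangle of width $L$ and length $N$ is crossed with probability about
$\frac12(3-\sqrt3)(L/\xi)e^{-N/\xi}$. We know of no earlier proof of an
asymptotic equality for the tail of a threshold inside the scaling window. Here
we prove such equalities, for the lattice and the observables of
\cite{ONS,NZ}.

We consider site percolation on the square lattice, on its matching lattice
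(both diagonals added), or on the triangular lattice, with $p_0\le p<p_c$ for
some fixed $p_0>0$. Each site has a column and a height, which form a label in
$\mathbb Z^2$. On the triangular lattice the label $(i,j)$ is shared by the two
sites at $(i,\sqrt3 j)$ and $(i+\frac12,\sqrt3(j+\frac12))$. Rectangles, tori
and the sup norm $|v|$ refer to labels. The limit
$m(v)=-\lim_n n^{-1}\ln P(0\leftrightarrow nv)$ extends to a norm on
$\mathbb R^2$, even in each coordinate. We put
\begin{equation}
m=m(1,0)=1/\xi,\qquad x=L/\xi,\qquad \mu(h)=\min_s\,[\,m(1,s)-hs\,].
\end{equation}
The function $\mu$ is even, and $\mu(0)=m$. Its graph is part of the boundary
of the Wulff shape. Positive constants $c,C$, and those hidden in $O(\cdot)$,
depend only on $p_0$ and on the order of the expansion at hand. The letter
$\eta$ stands for any quantity which is $O(\exp(-cx^{1/30}))$. We always assume
$x\ge x_0$, a large constant.

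\medskip

{\bf Result I.} {\it For $|h|\le c/\xi$, the function $\mu$ has a Taylor
expansion $m-\sigma^2h^2/2+\mu_4h^4/24+\dots$ to every order, with
$c\xi\le\sigma^2\le C\xi$ and $|\mu_r|\le C\xi^{r-1}$. On the $L\times L'$
torus, with $L/2\le L'\le2L$,
\begin{equation}\label{I}
W_L(p)=\frac{L'\,e^{-L/\xi}}{\sqrt{2\pi\sigma^2L}}\,
\Big[1-\frac{\mu_4}{8\sigma^4L}+O(x^{-2})\Big].
\end{equation}
The bracket continues to every order in $1/x$, as the Laplace expansion of the
formal integral $(L'/2\pi)\int e^{-L\mu(ik)}dk$. On the $L\times L$ square
torus, for $p_c<p\le1-p_0$, the same formula gives $1-W_L(p)$, with $\xi$ and
$\mu$ those of the matching lattice at $1-p$.}

\medskip

{\bf Result II.} {\it On the square lattice there is an amplitude $A=A(p)$,
with $c\le A\xi\le C$, such that for even $L$ and $p_0\le p<p_c$
\begin{equation}\label{IIa}
S_L(p)=2AL\,e^{-L/2\xi}\,(1+\eta).
\end{equation}
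For $p_c<p\le1-p_0$, with $\xi$ and $\sigma$ those of the matching lattice at
$1-p$,
\begin{equation}\label{IIb}
1-S_L(p)=\frac{L\,e^{-2L/\xi}}{8\pi\sigma^2}\,\big[1+O(x^{-1/4})\big]+O(x^2/L).
\end{equation}}

\noindent The last term vanishes in the scaling limit, where $L\to\infty$ at
fixed $x$.

\medskip

{\bf Result III.} {\it On the triangular lattice, let
$p=\frac12-\lambda/(L^2\pi_4(L))$, where $\pi_4$ is the critical four-arm
probability and $\lambda>0$ is fixed. Let $L\to\infty$, with the Euclidean
aspect ratio $\sqrt3L'/L$ tending to $a$. Then $x\to c_*\lambda^{4/3}$ for a
constant $c_*>0$, and for large $\lambda$ every limit point of $W_L(p)$ equals
\begin{equation}\label{III}
\frac a\pi\,x\,{\rm K}_1(x)\,(1+\eta),\qquad x=c_*\lambda^{4/3},
\end{equation}
where ${\rm K}_1$ is the modified Bessel function. In particular, the tail is
asymptotic to $a\sqrt{c_*/2\pi}\;\lambda^{2/3}\exp(-c_*\lambda^{4/3})$.}

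\medskip

Equation (\ref{III}) has the form of the one-particle finite-size term of a
massive field theory \cite{Luscher}, but the proof uses no field theory. We cut
the torus into slabs much wider than $\xi$. When wrapping occurs, each slab is
almost always crossed by a single cluster, so $W_L$ is close to the trace of a
product of positive matrices. This product is almost of rank one. Its trace is
therefore its leading eigenvalue {\bf with coefficient one}, and this fixes the
amplitude. Contraction of positive matrices was used in percolation by Kesten
\cite{IIC}, and the excess function below is taken from Ornstein--Zernike
theory \cite{CI}.

\bigskip

We begin with some {\bf a priori bounds}. Besides the FKG and BK inequalities
\cite{Grimmett}, we need the following classical facts \cite{Kesten,Nolin}.
There is an even integer $\ell=\ell(p)\ge10$, comparable to Kesten's
characteristic length, with two properties.

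(a) A rectangle with sides between $\ell/2$ and $3\ell$ is crossed by an
occupied path, in either direction, with probability at least $c$.

(b) The box $B(v)=v+[0,\ell)^2$ is connected to distance $r$ with probability
at most $Ce^{-cr/\ell}$.

\noindent They give $c|v|/\ell\le m(v)\le C|v|/\ell$, so $\ell$ is comparable
to $\xi$. On all three lattices, two occupied paths which cross are connected.

A {\bf frame} around a box consists of lengthwise crossings of the four
$\ell\times3\ell$ strips which surround it. It has probability at least $c$.
Let $t(v)=P(B(0)\leftrightarrow B(v))$. For $|v|\ge10\ell$, frames around the
boxes $B(jv)$ and FKG give $t(nv)\ge(c\,t(v))^n$. Letting $n\to\infty$, we get
\begin{equation}\label{box}
t(v)\le Ce^{-m(v)},
\end{equation}
which is trivial for smaller $v$. By BK, the probability that a self-avoiding
occupied path visits a bounded number of given boxes in a given order is at
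most $C$ times the product of the corresponding bounds (\ref{box}). The site
shared by two consecutive pieces costs only a factor $1/p$.

Let $h$ be real, with $|h|\le c_0/\ell$ for a small constant $c_0$. The
{\bf excess} $E_h(v)=m(v)-\mu(h)v_1-hv_2$ satisfies
\begin{equation}\label{excess}
E_h(v)\ge0\ \ \hbox{for all }v,\qquad
E_h(v)\ge c|v|/\ell\ \ \hbox{if }v_1\le c_0|v_2|.
\end{equation}
The second inequality follows from $0\le\mu(h)\le C/\ell$ and the lower bound on
$m(v)$. For $v_1>0$, the first one is the definition of $\mu$. Now put
$Z_h(N)=\sum_{y\in\ell\mathbb Z}e^{hy}t(N,y)$. For $N\ge10\ell$,
\begin{equation}\label{Z}
c\le Z_h(N)\,e^{\mu(h)N}\le CN/\ell .
\end{equation}
The upper bound comes from (\ref{box}) and (\ref{excess}). For the lower bound,
cut a path at its first visit to column $N$, to get
$Z_h(N+N')\le CZ_h(N)Z_h(N')$. Hence
$CZ_h(N)\ge\limsup_jZ_h(jN)^{1/j}$. Keeping only the term of $Z_h(jN)$ with the
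optimal slope shows that this is at least $e^{-\mu(h)N}$.

Planar bounds pass to a torus or a cylinder by {\bf unfolding}, as in
\cite{CR}. Take a family of finite sets of sites in the plane, each of which
projects one-to-one. The probability that one of the projections is occupied is
at most the probability that one of the sets is occupied in the plane. To see
this, take a finite subfamily and make the copies of one torus site
independent. With everything else fixed, either the event does not depend on
this site, or it occurs as soon as one copy in some non-empty set is occupied.
Its probability therefore cannot decrease, and we repeat the operation for each
site. Rooting a cycle in one of the $Cx^2$ boxes which cover the torus, we find
\begin{equation}\label{wind}
P(\hbox{occupied cycle with winding }(i,j))\le Cx^2e^{-m(iL,jL')} .
\end{equation}
Here and below, cycles are self-avoiding. A wrapping cluster contains a cycle
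with $i\ne0$, so $W_L\le Cx^2e^{-x}$. Likewise, a cylinder of circumference $L$
with $N$ columns, $N$ comparable to $L$, is crossed with probability at most
$Cx^2e^{-mN}$.

\bigskip

Next we build the {\bf matrices}. Let $q$ be a large integer with
$q^{29}\le L/\ell\le q^{31}$, and put $b=q\ell$, $H=q^2\ell$. For the time being
$\eta$ means $O(e^{-cq})$, so it absorbs all powers of $q$ and $x$. A
{\bf pattern} is a division of a range of columns into slabs, of widths between
$b$ and $3b$, separated by gaps of width $9\ell$. An open pattern begins and
ends with a slab. A closed pattern goes around the torus. Both exist for every
total width of at least $10b$.

A {\bf state} $\zeta$ of a slab is a configuration of its sites with heights in
$[-10H,10H]$ such that

-- exactly one cluster of $\zeta$ crosses the slab;

-- this cluster lies at heights strictly between $-H$ and $H$;

-- its lowest site in the first column has height $0$.

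\noindent Let $w(\zeta)$ be the probability of this configuration. A state may
be translated to any height $y$, and its window is then the interval of heights
$[y-H,y+H)$.

Place states $\zeta$ and $\zeta'$ at heights $y$ and $y+\Delta$ on the two
sides of a gap, whose columns we number $[0,9\ell)$. The left rectangle
consists of the left slab and the columns $[0,6\ell)$, within the window of
$\zeta$. The right rectangle consists of the columns $[3\ell,9\ell)$ and the
right slab, within the window of $\zeta'$. The states are {\bf linked} if their
crossing clusters are connected inside the union of these rectangles. Let
$\kappa(\zeta,\zeta';\Delta)$ be the probability of a link, given the states.
It vanishes for $|\Delta|>2H$. The main estimate is that there are positive
numbers $\alpha(\zeta)$ and $\beta(\zeta')$ with
\begin{equation}\label{link}
\begin{aligned}
\kappa&\le4q^4\alpha\beta&&\hbox{for all }\Delta,\\
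\kappa&\ge c\,\alpha\beta&&\hbox{for $\ell$ consecutive values of }\Delta .
\end{aligned}
\end{equation}

To prove it, divide the columns $[2\ell,3\ell)$ of the left rectangle into
$2q^2$ boxes. For each box, take the probability, given $\zeta$, that the
crossing cluster is connected to it within the part of the rectangle to the
left of column $3\ell$. Let $\alpha$ be the largest of these probabilities,
attained at the box $B$. Define $\beta$ and $B'$ symmetrically, in the columns
$[6\ell,7\ell)$. The two ends of a link provide one connection of each kind.
These depend on disjoint parts of the gap, which gives the upper bound.

For the lower bound, choose $\Delta$ so that $B$ and $B'$ have at least
$\ell/2$ heights in common. There are $\ell+1$ consecutive choices. Ask for the
two optimal connections, for frames around $B$ and $B'$, and for a horizontal
crossing of the columns $[3\ell,6\ell)$ within the common heights. If a box
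touches the top or bottom of its window, its frame is truncated there. It is
still connected, and still separates the box from the slab within the
rectangle. Together these events produce a link. They are all increasing in the
configuration of the gap, so (a) and FKG give (\ref{link}).

To the $j$th gap we attach the matrix
\begin{equation}
M_j^z(\zeta,\zeta')=w(\zeta')\sum_\Delta\kappa(\zeta,\zeta';\Delta)\,e^{z\Delta},
\qquad z\in\mathbb C .
\end{equation}
For real $h$ with $|h|\le1/H$, the entries of $M_j^h$ lie between
$c\ell\alpha\beta w$ and $Cq^6\ell\alpha\beta w$. Their cross ratios are thus at
most $Cq^{12}$. By Birkhoff's theorem \cite{Birkhoff}, a positive matrix with
cross ratios at most $\Gamma$ contracts the projective metric by the factor
$\tanh(\frac14\ln\Gamma)$, here at most $1-cq^{-6}$. So a product of $r$
consecutive matrices has logarithmic cross ratios at most
$C(1-cq^{-6})^{r-1}\ln q$. Consequently, any product $U$ of at least $q^7$ of
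them satisfies
\begin{equation}\label{rank}
U(\zeta,\zeta')=f(\zeta)\,g(\zeta')\,(1+\eta)
\end{equation}
for some positive vectors $f$ and $g$.

\bigskip

These matrices count {\bf chains}. A chain is a choice of a height $y_j$ in each
slab, such that a state is seen at each of these heights and consecutive states
are linked. Different slabs and gaps are independent. For an open pattern with
$n$ slabs, the mean number of chains with a given $y_1$, weighted by
$e^{z(y_n-y_1)}$, is therefore
\begin{equation}
D(z)=w\,M_1^z\cdots M_{n-1}^z\,{\bf 1}.
\end{equation}
For a closed pattern we also require a link from the last slab to the first,
and that the steps $\Delta_j\in[-2H,2H]$ add up to zero. The mean number of
these closed chains with a given $y_1$ is the coefficient $G_0$ in
\begin{equation}
G(z)={\rm Tr}\,M_1^z\cdots M_n^z=\sum_YG_Y\,e^{zY}.
\end{equation}
A closed chain contains an occupied closed walk with winding $(1,0)$. An open
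chain contains a path across the pattern.

Distinct chains use disjoint sites. Indeed, suppose that their heights in some
slab differ by at most $9H$. The uniqueness of the crossing cluster forces the
two heights to be equal. In the neighbouring slabs they then differ by at most
$4H$, and by induction the chains coincide. Otherwise the heights differ by more
than $9H$ in every slab, and the rectangles used by the two chains are disjoint.
Let $\mathcal N$ be the number of chains on a torus or cylinder, and $P$ the
corresponding wrapping or crossing probability. Then BK gives
$P(\mathcal N\ge k)\le P^k$, whence
\begin{equation}\label{count}
0\le\langle\mathcal N\rangle-P(\mathcal N\ge1)\le P^2/(1-P).
\end{equation}

Conversely, most paths produce chains. Let $\gamma$ be an occupied
self-avoiding path across an open pattern, or an occupied cycle with winding
$(1,0)$. Call it {\bf regular} if the following hold.

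(i) The displacement $v$ from any site of $\gamma$ to a later one has
$v_1>-b/10$, and has $|v_2|<H/2$ whenever $v_1\le10b$.

(ii) No occupied path of diameter at least $b/10$, disjoint from $\gamma$,
starts within distance $20H$ of $\gamma$.

\noindent Displacements are measured after lifting to the plane. For a cycle,
(i) holds on the whole periodic lift once it holds within one turn.

A regular $\gamma$ gives a chain. In slab $j$, let $\gamma_j$ be the piece of
$\gamma$ which ends at the first visit to the last column, and starts at the
preceding visit to the first column. By (i), every site of $\gamma$ in the slab
at distance at least $b/10$ from both sides belongs to $\gamma_j$. Let
$\mathcal C_j$ be the cluster of $\gamma_j$ in the slab. By (ii), each site of
$\mathcal C_j$ is within $b/10+1$ of $\gamma$. By (i), the clusters
$\mathcal C_j$ and $\mathcal C_{j+1}$, and all sites of $\gamma$ within $b$
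columns of these two slabs, then lie in one interval of heights shorter than
$H$. A second crossing cluster within $10H$ of these heights would cross the
central part of the slab without meeting $\gamma$, against (ii). So
$\mathcal C_j$ is the crossing cluster of a state. Finally, the piece of
$\gamma$ between $\gamma_j$ and $\gamma_{j+1}$ stays in both windows and, by
(i), in the two slabs and their gap. It is therefore a link. For a cycle, the
steps add up to zero.

Irregular paths are rare. In the plane, for $N\ge q^{29}\ell$ and $|h|\le1/H$,
\begin{equation}\label{irr}
\sum_{y\in\ell\mathbb Z}e^{hy}\,P\big(\hbox{an irregular path joins $B(0)$ to
$B(N,y)$}\big)\le C(N/\ell)^5e^{-cq}e^{-\mu(h)N}.
\end{equation}
Suppose first that (i) fails. Cut the path at the two offending sites, and round
their positions to $\ell\mathbb Z^2$. If the three pieces have displacements
$v,v',v''$, the contribution to (\ref{irr}) is at most
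\[
Ce^{-\mu(h)N}\exp[-E_h(v)-E_h(v')-E_h(v'')],
\]
and $E_h(v')\ge cq$ by (\ref{excess}). The total excess is also at least
$c(|v|+|v'|+|v''|)/\ell-CN/\ell$. So for a large constant $C'$, the terms with
$|v|+|v'|+|v''|>C'N$ add up to at most $e^{-N/\ell}e^{-\mu(h)N}$. There are at
most $C(N/\ell)^5$ other terms, which settles this case. The same estimate
discards the paths which go further than $C'N$ from the origin. If (ii) fails
for one of the remaining paths, BK, (b) and (\ref{Z}) bound the sum by
$C(N/\ell)^2e^{-cq}Z_h(N)$. This proves (\ref{irr}).

On a torus or a cylinder, a failure of (i) is bounded by unfolding and
(\ref{irr}) with $h=0$. A failure of (ii) is bounded directly by BK and (b).
Thus an irregular cycle has probability $\eta e^{-x}$, and an irregular crossing
of $N$ columns has probability $\eta e^{-mN}$. With (\ref{count}) we obtain,
for any interval $I$ of heights on the torus,
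\begin{equation}\label{closed}
P(\hbox{there is a closed chain with }y_1\in I)=|I|\,G_0+\eta e^{-x}.
\end{equation}
For the cylinder of circumference $L$ with $N=L/2+1$ columns, we obtain
\begin{equation}\label{open}
P(\hbox{crossing})=L\,D(0)+\eta e^{-mN}.
\end{equation}

\bigskip

We can now evaluate the {\bf trace}. For every closed pattern of length $L$,
\begin{equation}\label{trace}
G(h)=e^{-\mu(h)L}\,(1+\eta)\qquad\hbox{for real }|h|\le1/H .
\end{equation}
The proof starts from a crude bound on open patterns. If the width $N$ lies
between $q^{29}\ell$ and $e^{c_1q}\ell$, for a small constant $c_1$, then
\begin{equation}\label{D}
cq^{-4}\le\ell\,D(h)\,e^{\mu(h)N}\le Cq^2N/\ell .
\end{equation}
Indeed, at most one chain has $y_1\in[0,\ell)$. It joins one of $Cq^2$ boxes at
the start of the pattern to a box at its end, whose height is within $2H$ of
$y_n$. Hence $\ell D(h)\le Cq^2Z_h(N-\ell)$, and (\ref{Z}) gives the upper bound.
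For the lower bound, put the pattern on the columns $[\ell,N+\ell)$. By
(\ref{Z}) and (\ref{irr}), regular paths contribute at least $ce^{-\mu(h)N}$ to
$Z_h(N+\ell)$. A regular path from $B(0)$ to $B(N+\ell,y)$ gives a chain with
$|y_1|\le2H$ and $|y_n-y|\le2H$. So this contribution is at most $Cq^2HD(h)$,
which proves (\ref{D}).

Let $Q=M_1^h\cdots M_n^h$ be the product around the closed pattern. Repeat this
pattern $J=\lfloor e^{c_1q/2}\rfloor$ times, and add one more slab to make it
open. By (\ref{D}), applied with $J$ repetitions and with one,
\[
\frac{w\,Q^J{\bf 1}}{w\,Q\,{\bf 1}}=e^{-\mu(h)L(J-1)+O(q)} .
\]
By (\ref{rank}), ${\rm Tr}\,Q=(g\cdot f)(1+\eta)$, and the left side equals
$[(g\cdot f)(1+\eta)]^{J-1}$. Taking the root of order $J-1$ removes the factor
$e^{O(q)}$ and gives (\ref{trace}).

\bigskip

To extract $G_0$ we need {\bf complex values} of $z$. From now on take
$q=\lfloor(L/\ell)^{1/30}\rfloor$ unless otherwise stated, so that the two
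meanings of $\eta$ agree. Fix a closed pattern for each $L$, and put
$\rho=10^{-3}/(q^9\ell)$.

Collect the matrices into consecutive groups, each with between $q^7$ and $2q^7$
factors. The sum of the steps in a group is at most $4q^9\ell$ in modulus. For
$|z|<\rho$, equation (\ref{rank}) at $h=0$ therefore shows that the $i$th group
has entries $f_i(\zeta)g_i(\zeta')[1+\theta_i(\zeta,\zeta')]$, with
$|\theta_i|\le1/100$. Only $\theta_i$ depends on $z$. Thus $G(z)$ is a constant
times the mean of $\prod_i[1+\theta_i(\zeta_i,\zeta_{i+1})]$, where the
$\zeta_i$ are independent, with laws proportional to $g_{i-1}f_i$.

Expanding the product gives a gas of vertex-disjoint arcs on a ring. An arc of
$k$ bonds has weight at most $100^{-k}$ in modulus. Since
$\sum_{k\ge1}(k+1)e^{k+1}100^{-k}<1$, the Koteck\'y--Preiss criterion \cite{KP}
holds. The partition function of the gas then has an analytic logarithm,
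bounded by the number of vertices of the ring. Hence
$\psi_L(z)=-L^{-1}\ln G(z)$ is analytic for $|z|<\rho$, and
\begin{equation}\label{psi}
|\psi_L(z)|\le C/\ell,\qquad
\psi_L(h)=\mu(h)+\eta/\ell\quad\hbox{for real }|h|<\rho .
\end{equation}

We use the two-constants theorem in the following form. If an analytic function
is bounded by $C/\ell$ in a disc, and is $\eta/\ell$ on a diameter, then it is
$\eta/\ell$ in the concentric disc of half the radius. Apply it to
$\psi_L-\psi_{\tilde L}$, with $L\le\tilde L\le3L$. By Cauchy's formula, the
$r$th derivative of this difference is $\eta\ell^{r-1}$ for
$|z|\le\rho(\tilde L)/4$. These errors are summable along a sequence of lengths
which doubles at each step.

Summing upwards from $L$, we see that $\psi_L^{(r)}(0)$ has a limit $\mu_r$ as
$L\to\infty$, and differs from it by $\eta\ell^{r-1}$. Summing downwards, to a
length which is a fixed large multiple of $\ell$, we get
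$|\psi_L^{(r)}(z)|\le C\ell^{r-1}$ for $|z|\le\rho/4$. So, for every order $R$,
\begin{equation}\label{taylor}
\psi_L(z)=\sum_{r<R}\frac{\mu_rz^r}{r!}+O(\ell^{R-1}|z|^R)+\eta/\ell,
\qquad|z|\le\rho/4 .
\end{equation}
Given a small real $h$, choose $L$ so that $\rho$ is comparable to $|h|$ and at
least $4|h|$. Then $\eta=O(|h\ell|^R)$. Equations (\ref{psi}) and (\ref{taylor})
give the Taylor expansion of $\mu$, with remainder $O(\ell^{R-1}|h|^R)$. As
$\mu$ is even, the odd coefficients vanish. We put $\sigma^2=-\mu_2$.

The weights $G_Y/G(0)$ are the law of a sum $Y=\sum_j\Delta_j$. Given the states,
the steps are independent, with laws proportional to $\kappa$. By (\ref{link}),
each of these laws has atoms at most $Cq^4/\ell$, and dominates $cq^{-6}$ times
the uniform law on $\ell$ consecutive integers. Therefore
\[
-\psi_L''(0)={\rm Var}(Y)/L\ge c\,n\,q^{-6}\ell^2/L\ge c\,q^{-7}\ell .
\]
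For a fixed large $q$ this outweighs the error $\eta\ell$, which proves
$\sigma^2\ge c\ell$.

Let $\varphi_j(k)$ be the characteristic function of the $j$th step, given the
states. The same two properties, and Parseval's identity, give
\[
|\varphi_j(k)|\le1-cq^{-6}\min(1,k^2\ell^2)\quad(|k|\le\pi),\qquad
\int_{-\pi}^{\pi}|\varphi_j|^2dk\le Cq^4/\ell .
\]
In $G_0=(2\pi)^{-1}\int_{-\pi}^{\pi}G(ik)\,dk$, consider the range
$|k|>\rho/4$. Apply the Cauchy--Schwarz inequality and the second bound to two
of the steps, and the first bound to the other $n-2\ge cq^{29}$ steps. This
range contributes at most $CG(0)\,q^4\ell^{-1}e^{-cq^5}$, and so
\begin{equation}\label{G0}
G_0=\frac1{2\pi}\int_{-\rho/4}^{\rho/4}e^{-L\psi_L(ik)}\,dk+\eta\,e^{-x}/\ell .
\end{equation}
By (\ref{taylor}), $L\psi_L(ik)=x+L\sigma^2k^2/2+L\mu_4k^4/24+\dots+\eta$. The
Gaussian width $(L\sigma^2)^{-1/2}$ is of order $q^{-15}/\ell$, much smaller than
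$\rho$. Laplace's method now shows that $L'G_0$ equals the right side of
(\ref{I}), to every order and with uniform constants.

It remains to exclude the {\bf other windings}. The expansion of $\mu$ and
(\ref{excess}) give
\begin{equation}\label{para}
m(v)\ge\mu(h)|v_1|+h|v_2|,\qquad\mu(h)\ge m-C\ell h^2
\qquad(0\le h\le c/\ell).
\end{equation}
Take for $h\ell$ a small constant. By (\ref{wind}), all windings $(i,j)$ with
$i\ne0$, other than $\pm(1,0)$, have total probability $O(e^{-(1+c)x})$.
Wrapping thus implies a closed chain, outside an event of probability
$\eta e^{-x}$. By (\ref{closed}), $W_L=L'G_0+\eta e^{-x}$, which proves
(\ref{I}).

The event that there is an occupied closed walk with winding exactly $(1,0)$
contains the existence of a closed chain, and is contained in the wrapping
event. It therefore has the same asymptotics. By duality on the torus (see
\cite{MZ}), the occupied sites of the square lattice fail to wrap horizontally
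if and only if the empty sites contain a closed walk of the matching lattice
with winding $(0,1)$. A quarter turn completes the proof of Result I.

We shall also need the wrapping probability of a band. Take $L'=L$, and a band
of $N$ consecutive heights, with $L/4\le N\le L/2$. Then
\begin{equation}\label{band}
P(\hbox{the band contains a wrapping cycle})=N\,G_0\,[1+O(x^{-1/4})].
\end{equation}
For the upper bound, a regular cycle in the band gives a chain with $y_1$ within
$H$ of the band, and (\ref{closed}) applies. For the lower bound, consider a
cycle with winding $(1,0)$ and vertical extent at least $x^{3/4}\ell$. Unfold
it, cut it at its highest and lowest sites, and use (\ref{para}) with
$h=cx^{-1/4}/\ell$. The two pieces cost at least $x+cx^{1/2}$ in the exponent.
Summing over positions as in (\ref{irr}), such cycles have probability
$\eta e^{-x}$. Now take a closed chain with $y_1$ inside the band, at distance
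at least $x^{3/4}\ell+H$ from its edges. It contains a wrapping cycle which
passes through the window of $y_1$. Outside an event of probability
$\eta e^{-x}$, this cycle stays in the band, and (\ref{closed}) applies again.

\bigskip

We turn to the {\bf spanning} probability, with the two lines taken as columns.
They are joined if and only if one of two cylinders, each with $N=L/2+1$
columns, is crossed. The interiors of these cylinders are disjoint, so both are
crossed with probability at most $Cx^4e^{-x}$. Let $A_L$ be the crossing
probability of one cylinder, divided by $Le^{-x/2}$.

Take two even sizes $L\le\tilde L\le3L$, and use the same $q$ for both. Choose
open patterns whose first and last $q^7+1$ slabs have width $b$. Then
$D(0)=w\,UVU{\bf 1}$, where $U$ is a product of $q^7$ matrices and is the same
for both sizes. By (\ref{rank}),
\[
D(0)=(w\cdot f)(g\cdot{\bf 1})\,{\rm Tr}(UV)\,(1+\eta).
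\]
The trace belongs to a closed pattern of length $N-q^7(b+9\ell)-b$. By
(\ref{trace}), $D(0)e^{mN}$ is therefore the same for both sizes, up to a factor
$1+\eta$. With (\ref{open}) and (\ref{D}), this gives
$A_L-A_{\tilde L}=\eta/\ell$. Summing over successive doublings, $A_L$ has a
limit $A$, and $A_L=A+\eta/\ell$. Equation (\ref{D}) at a fixed large $q$ shows
that $c\le A\ell\le C$. This proves (\ref{IIa}).

Above $p_c$, spanning fails if and only if each cylinder contains an empty cycle
of the matching lattice which winds around it. If we ask these cycles to avoid
the two lines, the two events are independent. By (\ref{band}), their
intersection has probability $(LG_0/2)^2[1+O(x^{-1/4})]$, the main term of
(\ref{IIb}).

Suppose instead that a cylinder contains such a cycle, but none which avoids the
lines. Its interior is then crossed by an occupied path. Prolong this path by
one site at each end. The cycle must cross it at one of the two added sites.
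From that site, an empty, an occupied and an empty arm reach distance $\ell$ in
a half-plane. This three-arm event has probability at most $C\ell^{-2}$ below
the characteristic length (\cite{Nolin}, Sections 5.2 and 8.1). Summing over the
sites of the lines gives $O(L\ell^{-2})=O(x^2/L)$, and Result II is proved.

\bigskip

On the {\bf triangular lattice} two more results are available. First,
Duminil-Copin \cite{DC} proved that the ratio of the correlation lengths in any
two directions tends to $1$, uniformly, as $p\uparrow\frac12$. In our labels
this says that $m(v)/(m\sqrt{v_1^2+3v_2^2})\to1$. Hence
$\mu(h)=\sqrt{m^2-h^2/3}+o(m)$, uniformly for $|h|\le m$. Keep $x$ bounded and
let $p\uparrow\frac12$. Eventually, $\psi_L(z)-\sqrt{m^2-z^2/3}$ is $\eta/\ell$
on the real diameter of the disc $|z|<\rho$. By the two-constants theorem, the
same holds for $|z|\le\rho/2$. Equation (\ref{G0}) becomes
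\[
G_0=\frac{1+\eta}{2\pi}\int_{-\infty}^{\infty}e^{-L\sqrt{m^2+k^2/3}}\,dk
=\frac{\sqrt3\,m}{\pi}\,{\rm K}_1(x)\,(1+\eta),
\]
and multiplication by $L'$ gives (\ref{III}) in terms of $x$.

Second, at the value of $p$ in Result III, the crossing probability of a
Euclidean square of side $uL$ has a limit in $(0,1)$ as $L\to\infty$. This limit
depends only on $u\lambda^{4/3}$ (\cite{GPS}; see equations (1.1)--(1.3) of
\cite{Pete}). Call it $\exp[-\Phi(u\lambda^{4/3})]$. We identify $x$ in the
spirit of \cite{DC,Pete}. The crossing probability is at most $C(1+ux)^2e^{-ux}$,
by (\ref{box}). It is at least $ce^{-ux}$, by (\ref{band}) when $ux$ is large,
since a cycle around a band crosses the band cut open, and by (a) otherwise.
Every limit point of $x$ is therefore finite and satisfies
\[
|\Phi(u\lambda^{4/3})-ux|\le C\ln(2+ux)\qquad\hbox{for all }u>0 .
\]
Letting $u\to\infty$, we see that $c_*=\lim_{s\to\infty}\Phi(s)/s$ exists and
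that $x\to c_*\lambda^{4/3}$. Pete's bound gives $c_*>0$, which completes Result
III.

\bigskip

We can now return to the two forms (\ref{old}). On the square torus, (\ref{I})
gives
\begin{equation}\label{test}
\ln W_L=-x+\tfrac12\ln x+O(1),\qquad
2\ln W_L-\ln W_{2L}=\tfrac12\ln x+O(1).
\end{equation}
Suppose that one of the forms held within bounded factors, for the sizes $L$ and
$2L$, over a range $x_0\le x\le X$. The second expression in (\ref{test}) would
then be $\tau\ln W_L+O(1+|\tau|)$, for some number $\tau$ independent of $p$.
Since $\xi$ is continuous in $p$, we may take $x=X$, which gives
$\tau=O(X^{-1}\ln X)$. Taking $x=\sqrt X$ then gives $\ln X=O(1)$. So neither
form describes the whole tail, whatever exponent and constants $C_L$ are chosen.
Periodic boundaries do not remove the prefactor, which grows like
$\sqrt{L/\xi}$.

The prefactor also suggests why the data of \cite{ONS} were ambiguous. This
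remark is an illustration, not a theorem. If $\xi\propto(p_c-p)^{-\nu}$, the
leading form of (\ref{IIa}) gives the slope $\nu\,(x/2-1)/(-\ln S_L)$ for
$\ln(-\ln S_L)$ against $\ln(p_c-p)$. Take $\nu=4/3$, and the value
$A\xi=(3-\sqrt3)/2$ predicted in \cite{DV}. At $\ln S_L=-16$, the limit of those
data, the slope is still about $1.58$, well between $4/3$ and $2$. Moreover, the
exponent in (\ref{IIb}) is $2L/\xi$, against $L/2\xi$ in (\ref{IIa}). This
agrees with the much faster fall observed above $p_c$.

To conclude, both tails of the wrapping threshold on the square lattice are
determined, to all orders in $\xi/L$, by the correlation length and its
dependence on the direction. The lower tail of the spanning threshold has the
form predicted in \cite{DV}, and its upper tail has no free amplitude. On the
triangular lattice the exponent, the prefactor and all power corrections are
explicit, up to the scale $c_*$. Two things are not proved here: the value of
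$A\xi$, and the exponent $\nu=4/3$ for site percolation on the square lattice.
Our results show that the tail exponent on that lattice is the exponent of
$\xi$, whenever the latter exists, but they do not compute it.

\end{document}
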